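# A natural multisymplectic formalism for regular field theories of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prieto-Martínez and Román-Roy constructed a unified Lagrangian–Hamiltonian formalism with a unique Legendre map for second-order field theories, and left orders $k\ge3$ open. We construct such a formalism for every regular Lagrangian of every order, using no auxiliary structure. Its solutions are automatically holonomic and correspond bijectively to the Euler–Lagrange solutions. We obtain a natural Legendre map, multisymplectic phase space and Poincaré–Cartan form. For a nonvanishing Lagrangian we also obtain a Carathéodory form that is invariant under point transformations. The regularity hypothesis cannot simply be omitted.

## 1. Introduction

Prieto-Martínez and Román-Roy [1] treat second-order field theories by restricting the multimomenta to the symmetric ones, $p^{ij}=p^{ji}$. The field equations then determine the Legendre map. For sections assumed to be holonomic, they are equivalent to the Euler–Lagrange equations. In order $k\ge3$, symmetry of the lower momenta is not preserved by changes of coordinates. The conclusion of [1] leaves open the problem of overcoming this obstruction and defining a suitable coordinate-free Hamiltonian phase space.

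For $k\ge3$ and at least two independent variables, the best results known to me are the following.

* Campos, de León, Martín de Diego and Vankerschaver [2], and Vitagliano [3], give intrinsic formalisms in all orders. They keep all the momenta. The field equations therefore leave arbitrary functions in the momenta and do not single out a Legendre map.
* One can fix the momenta in a chart, or globally by choosing extra structure such as a connection [4, 5, 6, 8, 9]. The classical chart formula for the Poincaré–Cartan form is not invariant [4]; see also [7]. Saunders [10, §3] gives a recent account of the choices used to globalize it.
* Carathéodory's first-order form, which is invariant under point transformations, was extended to second order by Olver [11] and by Crampin and Saunders [12]. Urban and Volná [13] treat third order under an additional condition relating the Lagrangian to the chart transitions.

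We show that the usual Hessian regularity condition removes the need for any choice. This holds in every order and dimension, and at every point of the jet bundle. The construction is local and nonlinear in the Lagrangian.

The idea of letting a nondegenerate Lagrangian normalize its own Cartan form comes from Olver's use of the equivalence method [11]. Here the Hessian determines a projective class of connections. We identify momenta with polynomial 1-forms on the affine space of these connections, and keep the momenta whose 1-forms are closed. The Ricci normalization and the polynomial model used below are adapted from projective differential geometry [14, 15].

## 2. Notation and results

Let $E\to M$ be a fibre bundle with $\dim M=m\ge2$ and fibre dimension $n\ge1$. Write $J^r$ for its jet bundles, with coordinates $(x^i,u^\alpha_I)$. Here $I=i_1\dots i_r$ is an ordered string and $u_I^\alpha$ is symmetric in $I$. Repeated strings are summed. The letter $K$ always denotes a string of length $k$. Greek indices are often suppressed.

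For a function $F$, define $F_\alpha^I$, symmetric in $I$, by $dF=\partial_iF\,dx^i+\sum F^I_\alpha\,du_I^\alpha$. Let $D_i$ be the total derivatives, and put
$$
\theta_I=du_I-u_{Ii}dx^i,\qquad d_VF=\sum F^I\theta_I,\qquad
\omega=dx^1\wedge\dots\wedge dx^m,\qquad \omega_i=i_{\partial_i}\omega .
$$
Let $\mathcal C_r$ be the span of the $\theta^\alpha_I$ with $|I|\le r$. Let $\mathcal I$ be the ideal generated by all the $\theta^\alpha_I$ on $J^\infty$.

A Lagrangian $\lambda=L\omega$ on $J^k$ is **regular** if its Hessian
$$h^{KK'}_{\alpha\beta}=(L^K_\alpha)^{K'}_\beta$$
is everywhere nondegenerate on symmetric tensors. A **Lepage equivalent** of $\lambda$ is an $m$-form $\Xi$ of finite order such that
$$\Xi\equiv\lambda \pmod{\mathcal I},\qquad d\Xi\in\langle\theta^\alpha\rangle+\mathcal I^2 .$$

A **momentum** at $z\in J^k$ is an $m$-covector
$$
P=P^i\wedge\omega_i,\qquad P^i=\sum_{|I|\le k-1}p^{I,i}_\alpha\theta^\alpha_I .
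$$
The momenta form a vector bundle $\mathcal W\to J^k$, the restricted unified bundle (compare [2]). It carries the forms
$$\Theta=L\omega+P^i\wedge\omega_i,\qquad\Omega=-d\Theta .$$
For $1\le r\le k$, write $p^{(r)}=(p^{I,i})_{|I|=r-1}$, and let $s^{(r)}=(s^{Ii})$ be its total symmetrization.

**Definition.** A subbundle $S\subset\mathcal W$ is **of symmetric type** if in each fibred chart it is given by
$$
p^{(r)}=s^{(r)}+\sum_{t>r}B_{rt}(z)\,s^{(t)},\qquad 1\le r\le k. \tag{1}
$$
Here the $s^{(r)}$ are free, and the linear maps $B_{rt}(z)$ take values in tensors whose symmetrization is zero.

Necessarily $p^{(k)}=s^{(k)}$ and $B_{1t}=0$. Thus for $k\le2$ there is exactly one such subbundle. For $k=2$, its pullback to $J^3$ is the restricted unified bundle of [1].

**Theorem 1.** *Every regular Lagrangian $\lambda$ of order $k$ determines a global subbundle $S_\lambda$ of symmetric type with the following properties.*

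*(a) In every fibred chart, the entries of the $B_{rt}$ are the same universal polynomials in the $u_I$, in $(\det h)^{-1}$, and in the partial derivatives of $L$ of order at most $k$. Hence $\lambda\mapsto S_\lambda$ is local and commutes with all local isomorphisms of fibre bundles.*

*(b) $S_\lambda$ is unchanged if a Lagrangian of order less than $k$ is added to $\lambda$.*

*(c) If in some chart the $L^K_\alpha$ do not depend on the $u_I$ with $|I|=k-1$, then all $B_{rt}$ vanish in that chart.*

Define the **phase space**
$$\mathcal P_\lambda=\{s^K=L^K\}\subset S_\lambda .$$
Together with (1), the descending recursion
$$
s^K=L^K,\qquad s^I=L^I-D_ip^{I,i}\quad(1\le |I|\le k-1) \tag{2}
$$
determines $p^{(r)}$ as a function on $J^{2k-r}$.

**Theorem 2.** *Let $\lambda$ be regular. Then (1) and (2) define a global Legendre map $\mathcal F_\lambda:J^{2k-1}\to\mathcal P_\lambda$, and the following hold.*

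*(a) Let $\psi$ be any local section of $S_\lambda\to M$, and let $\phi$ be its projection to $E$. The following are equivalent:*

* *(i) $\psi^*i_X\Omega=0$ for all vector fields $X$ on $S_\lambda$;*
* *(ii) $\psi$ takes values in $\mathcal P_\lambda$, and $\psi^*i_X\Omega=0$ for all vector fields $X$ on $\mathcal P_\lambda$;*
* *(iii) $\phi$ solves the Euler–Lagrange equations, and $\psi=\mathcal F_\lambda\circ j^{2k-1}\phi$.*

*(b) The restriction of $\Omega$ to $\mathcal P_\lambda$ is multisymplectic, that is, closed and with zero kernel. The functions $x^i$, $u_I$ $(|I|<k)$ and $s^{(1)},\dots,s^{(k)}$ are local coordinates on $\mathcal P_\lambda$. With $\mathcal H=\sum_{1\le|I|\le k}s^Iu_I-L$, the equations in (ii) are equivalent to*
$$
\partial_iu_I=\frac{\partial\mathcal H}{\partial s^{Ii}},\qquad
\partial_ip^{I,i}=-\frac{\partial\mathcal H}{\partial u_I}\qquad(|I|<k),
$$
*with the symmetric convention above for partial derivatives.*

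*(c) The form $\Theta_\lambda=\mathcal F_\lambda^*\Theta$ is the unique Lepage equivalent of the form $\lambda+P$ with $P$ taking values in $S_\lambda$.*

*(d) Every bundle automorphism preserving $\lambda$ preserves $\Theta_\lambda$, and lifts to a diffeomorphism of $\mathcal P_\lambda$ preserving $\Theta$.*

No holonomy is assumed in (a). In particular, integral sections of a transverse, locally decomposable $m$-vector field annihilating $\Omega$ are automatically holonomic.

The invariance extends to transformations that mix dependent and independent variables.

**Theorem 3.** *Let $\lambda$ be regular of order $k\ge3$. Let $(\bar x,\bar u_I)$ be local coordinates obtained by prolonging a point transformation or, if $n=1$ and $k\ge4$, a contact transformation. Work where $T^a_i=D_i\bar x^a$ is invertible, and put $\bar L=L/\det T$ and $\bar\lambda=\bar L\bar\omega$. Then $\bar\lambda$ is regular and*
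$$\Theta_{\bar\lambda}\equiv\Theta_\lambda\pmod{\mathcal I^2}.$$
*Write $\Theta_\lambda=L\omega+P^i\wedge\omega_i$. Where $L\ne0$, the form*
$$
\Lambda_\lambda=L^{1-m}\bigwedge_{i=1}^m\,(L\,dx^i+P^i)
$$
*is a decomposable Lepage equivalent of $\lambda$ on $J^{2k-1}$, and $\Lambda_{\bar\lambda}=\Lambda_\lambda$.*

Theorems 1–3 are the new results. The next statement is a form of the classical obstruction [4, 7]. It shows that $S_\lambda$ must depend on $\lambda$ and that some nondegeneracy hypothesis is needed.

**Proposition 4.** *Let $m\ge2$ and $k\ge3$.*

*(a) No subbundle of symmetric type for $E=\mathbb R^m\times\mathbb R^n$ is invariant under all diffeomorphisms of $\mathbb R^m$.*

*(b) There is a singular Lagrangian of order $k$, on a vector bundle over $\mathbb R^m$, with no Lepage equivalent invariant under all its fibre-preserving symmetries.*

## 3. Proof of Theorem 1

For $k\le2$ there is nothing to prove, so let $k\ge3$. We construct $S_\lambda$ in coordinates. We check covariance simultaneously for fibred changes and for the changes in Theorem 3.

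In all these cases there is an invertible matrix $g$ such that
$$
D_i=T_i^a\bar D_a,\qquad \bar\theta=g\theta,\qquad L=\bar L\det T. \tag{3}
$$
The functions $\bar x$ and $g$ have order at most 1. The matrix $T$ has order at most 0, 1 or 2 for fibred, point or contact changes respectively. Hence
$$
T\text{ and }g\text{ have order at most }k-2. \tag{4}
$$
A *tensor* will mean a family of components transforming by $T$ on Latin indices and by $g$ on Greek indices.

Total derivatives act on contact forms as Lie derivatives, with $D_i\theta_I=\theta_{Ii}$. The first identity in (3) remains valid on contact forms, because they annihilate the $D_i$. It follows that $\mathcal C_r$ is independent of the coordinates, and that $(\theta_I)_{|I|=r}$ is a tensor modulo $\mathcal C_{r-1}$.

We encode symmetric lower indices by polynomials in $v\in\mathbb R^m$. For example,
$$\theta_r(v)=\theta_{i_1\dots i_r}v^{i_1}\cdots v^{i_r}.$$
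Let $V_r$ be the space of $\mathbb R^n$-valued homogeneous polynomials of degree $r$ in $v$.

### Step 1. A projective class of connections

We have
$$d_VF-\bar d_VF=(\bar D_aF)\,d_V\bar x^a\in\mathcal C_1\subset\mathcal C_{k-2}.$$
By (4), $d_VT$ and $d_Vg$ also lie in $\mathcal C_{k-2}$. Applying $d_V$ to $L=\bar L\det T$ therefore shows that $L^K_\alpha$ is a tensor density. Applying $d_V$ to that transformation law shows that $d_VL^K_\alpha$ is a tensor density modulo $\mathcal C_{k-2}$. In particular $h$ is a tensor density, so regularity is independent of the coordinates.

Define a linear map $b(z):V_{k-1}\to V_k$ by
$$
h^{-1}\,d_V(L^K_\alpha)\equiv\theta_k+b\,\theta_{k-1}\pmod{\mathcal C_{k-2}}. \tag{5}
$$
Thus $b$ is $h^{-1}$ times the mixed Hessian of $L$ in the derivatives of orders $k$ and $k-1$. The expression (5) is a tensor modulo $\mathcal C_{k-2}$.

A *connection pair* at $z\in J^k$ consists of numbers $\Gamma^l_{ij}=\Gamma^l_{ji}$ and $n\times n$ matrices $A_i$, transforming by
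$$
T^c_l\Gamma^l_{ij}=\bar\Gamma^c_{ab}T^a_iT^b_j+D_iT^c_j,\qquad
gA_i=T^a_i\bar A_ag+D_ig .
$$
By (4), these rules make sense on $J^k$. A local field of connection pairs defines covariant total derivatives of tensors in the usual way. By induction on the number of derivatives, the symmetrized $k$-th derivative of $\theta$ satisfies
$$
\bigl(v^iD_i-\Gamma^l(v,v)\partial_{v^l}+A(v)\bigr)^k\theta
\equiv\theta_k+\rho(\Gamma,A)\theta_{k-1}\pmod{\mathcal C_{k-2}},
$$
where
$$
\rho(\Gamma,A)q=kA(v)q-\tfrac k2\,\Gamma^l(v,v)\,\partial_{v^l}q\qquad(q\in V_{k-1}).
$$
Subtracting this from (5), we find that **$b-\rho(\Gamma,A)$ is a tensor**.

Write elements of $\operatorname{Hom}(V_{k-1},V_k)$ as $R^{\alpha\,j_1\dots j_{k-1}}_{\beta\,i_1\dots i_k}$. Let $N$ be the subspace on which both of the following contractions vanish:

* the contraction of all $k-1$ upper Latin indices with lower ones;
* the contraction of $k-2$ upper Latin indices with lower ones, and of $\alpha$ with $\beta$.

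This subspace is $GL(m)\times GL(n)$-invariant. The components of $\rho(\Gamma,A)$ are the symmetrizations of
$$
kA^\alpha_{i_k\beta}\,\delta^{j_1}_{i_1}\cdots\delta^{j_{k-1}}_{i_{k-1}}
-\tbinom k2\,\delta^\alpha_\beta\,\Gamma^{j_{k-1}}_{i_{k-1}i_k}\,\delta^{j_1}_{i_1}\cdots\delta^{j_{k-2}}_{i_{k-2}} .
$$
Hence $N$ is the orthogonal complement of $\operatorname{im}\rho$ for the Euclidean product of components. In particular,
$$\operatorname{Hom}(V_{k-1},V_k)=\operatorname{im}\rho\oplus N.$$
The set
$$
\mathcal A_z=\{(\Gamma,A):\ b(z)-\rho(\Gamma,A)\in N\}
$$
is therefore independent of the coordinates, and is a nonempty affine space over $\ker\rho$.

**Lemma 5.** *The kernel of $\rho$ consists of the pairs $\Gamma(v,v)=2f(v)v$, $A(v)=(k-1)f(v)\,\mathrm{Id}$, where $f$ is a covector.*

*Proof.* These pairs lie in the kernel by Euler's identity. Conversely, suppose $\rho(\Gamma,A)=0$. Apply it to $q=\xi(v)^{k-1}w$, where $\xi$ is a covector and $w\in\mathbb R^n$. Cancelling $\xi(v)^{k-2}$ gives
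$$
\xi(v)A(v)=\tfrac{k-1}2\,\xi(\Gamma(v,v))\,\mathrm{Id}\qquad\text{for all }\xi,v .
$$
So $A(v)$ is scalar, say $(k-1)f(v)\,\mathrm{Id}$, and then $\Gamma(v,v)=2f(v)v$. ∎

We obtain an affine bundle $\mathcal A\to J^k$ of rank $m$. In a chart, its points are
$$
\Gamma^l_{ij}=\Pi^l_{ij}+\delta^l_if_j+\delta^l_jf_i,\qquad
A_i=A^0_i+(k-1)f_i\,\mathrm{Id},\qquad \Pi^l_{lj}=0. \tag{6}
$$
Here $\Pi$ and $A^0$ are universal linear functions of $b$. The $f_i$ are fibre coordinates, and they transform by
$$
f_i=T_i^a\bar f_a+(\text{a function of }z). \tag{7}
$$

### Step 2. Differentiation without leaving $J^k$

Total derivatives of (6) would involve jets of order greater than $k$. We replace them by vector fields on $\mathcal A$.

Consider vector fields $H_1,\dots,H_m$ on $\mathcal A$ that annihilate $\mathcal C_{k-1}$ and satisfy $H_ix^j=\delta_i^j$. They agree with the $D_i$ on functions of order at most $k-1$. Their free components are $H_iu_K$ and $H_if_j$. The fields $\bar H_a=(T^{-1})^i_aH_i$ have the same properties in the barred coordinates.

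Define $\nabla_i$ on tensors over $\mathcal A$ using $H_i$ and the tautological pair (6). It takes tensors to tensors, because $H_iT=D_iT$ and $H_ig=D_ig$.

Put
$$
R_{ij}{}^l{}_a=H_i\Gamma^l_{ja}-H_j\Gamma^l_{ia}+\Gamma^l_{ic}\Gamma^c_{ja}-\Gamma^l_{jc}\Gamma^c_{ia}.
$$
This is a tensor. Indeed, for a tensor $w^l$,
$$
(\nabla_i\nabla_j-\nabla_j\nabla_i)w^l=[H_i,H_j]w^l+R_{ij}{}^l{}_aw^a .
$$
Since $D_iT_j^a=D_jT_i^a$, we have $[H_i,H_j]=T_i^aT_j^b[\bar H_a,\bar H_b]$. By (4), we also have $[H_i,H_j]T=[D_i,D_j]T=0$. Thus $[H_i,H_j]w^l$ is a tensor, and so is $R$.

**Lemma 6.** *There is exactly one choice of the $H_i$ for which*
$$
\nabla_iL^K_\alpha=0,\qquad R_{li}{}^l{}_j=0. \tag{8}
$$
*For this choice, $H_iu_K$ and $H_if_j-f_if_j$ are affine functions of $f$.*

*Proof.* Since $L^K_\alpha$ is a tensor density, the first equation reads
$$
H_iL^{j_1\dots j_k}_\alpha+\sum_{a=1}^k\Gamma^{j_a}_{il}L_\alpha^{j_1\dots l\dots j_k}
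-\Gamma^l_{il}L_\alpha^{j_1\dots j_k}-A^\beta_{i\alpha}L_\beta^{j_1\dots j_k}=0 .
$$
The unknowns occur only in the term $h^{KK'}_{\alpha\beta}H_iu^\beta_{K'}$. By regularity there is a unique solution $H_iu_K$, and by (6) it is affine in $f$.

Put $F_{ij}=H_if_j$. Substituting (6) gives
$$
R_{li}{}^l{}_j=F_{ji}-mF_{ij}+(m-1)(f_if_j+\Pi^l_{ij}f_l)+H_l\Pi^l_{ij}-\Pi^l_{ic}\Pi^c_{lj}.
$$
All terms after the first two are symmetric in $i,j$. The second equation therefore forces $F$ to be symmetric, and its unique solution is
$$
F_{ij}=f_if_j+\Pi^l_{ij}f_l+\frac{H_l\Pi^l_{ij}-\Pi^l_{ic}\Pi^c_{lj}}{m-1}. \tag{9}
$$
Since $\Pi$ is a function on $J^k$, the term $H_l\Pi^l_{ij}$ is already determined and is affine in $f$. ∎

The conditions (8) are tensorial. By uniqueness, the solutions in two coordinate systems are related by $H_i=T_i^a\bar H_a$.

### Step 3. Contact forms as polynomials

Let $H_i$ act by Lie derivative on contact forms pulled back to $\mathcal A$. For $|I|\le k-2$,
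$$H_i\theta_I=i_{H_i}(dx^j\wedge\theta_{Ij})=\theta_{Ii}.$$
The relation $H_i=T_i^a\bar H_a$ remains valid on sections of $\mathcal C_{k-2}$, since these annihilate the $H_i$. The symmetrized covariant derivatives of $\theta$ up to order $k-1$ are therefore tensors. They are given by
$$
\eta_0=\theta,\qquad \eta_{r+1}=(G+A(v))\,\eta_r\quad(r\le k-2),\qquad
G=v^iH_i-\Gamma^l(v,v)\partial_{v^l}.
$$

We have $\eta_r\equiv\theta_r$ modulo $\mathcal C_{r-1}$. Thus, at each $a\in\mathcal A_z$, the components of $\eta_1,\dots,\eta_{k-1}$ span a complement to $\mathcal C_0|_z$ in $\mathcal C_{k-1}|_z$. This complement is independent of the coordinates.

For $\sigma\in\mathcal C_{k-1}|_z$, let $\hat\sigma(a)$ be the projection of $\sigma$ to $\mathcal C_0|_z$ along this complement. This defines an intrinsic function
$$\hat\sigma:\mathcal A_z\to\mathcal C_0|_z .$$

**Lemma 7.** *For $0\le r\le k-1$, the function $\hat\theta_{i_1\dots i_r}$ is polynomial in $f$, and*
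$$
\hat\theta_{i_1\dots i_r}=c_r\,f_{i_1}\cdots f_{i_r}\,\theta+(\text{terms of degree}<r),\qquad
c_r=\prod_{j=0}^{r-1}(j-k+1)\ne0 .
$$

*Proof.* Give $f_i$ weight 1 and $\theta_I$ weight $|I|$. Give weight 0 to $v$ and to functions on $J^k$. By Lemma 6, the operator $G+A(v)$ preserves polynomial dependence on $f$ and raises weight by at most 1.

Put $\varphi=f(v)$. By (6) and (9), the following identities hold up to terms of lower weight:
$$
G\varphi=-\varphi^2,\qquad G\theta_j=\theta_{j+1}-2j\varphi\,\theta_j,\qquad A(v)=(k-1)\varphi . \tag{10}
$$
Induction on $r$ gives
$$
\eta_r=\sum_{j=0}^r\gamma_{r,j}\,\varphi^{r-j}\theta_j+(\text{terms of weight}<r). \tag{11}
$$
The $\gamma_{r,j}$ are constants, zero unless $0\le j\le r$, with $\gamma_{r,r}=1$ and
$$\gamma_{r+1,j}=\gamma_{r,j-1}+(k-1-r-j)\,\gamma_{r,j}.$$

Set $e_r=\sum_j\gamma_{r,j}c_j$. Since $c_{j+1}=(j-k+1)c_j$,
$$
e_{r+1}=\sum_j\gamma_{r,j}\bigl(c_{j+1}+(k-1-r-j)c_j\bigr)=-r\,e_r .
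$$
Hence $e_r=0$ for all $r\ge1$.

We now prove the lemma by induction on $r$. The case $r=0$ is $\hat\theta=\theta$. For $r\ge1$, apply the projection at $a$ to (11), evaluated at $a$. The left side becomes zero. The remainder in (11) involves only $\theta_I$ with $|I|<r$, so by induction it becomes a polynomial of degree less than $r$. Therefore, up to such polynomials,
$$
\hat\theta_r=-\sum_{j<r}\gamma_{r,j}c_j\,\varphi^r\theta=(c_r-e_r)\varphi^r\theta=c_r\varphi^r\theta .
$$
For $r\le k-1$, no factor of $c_r$ vanishes. ∎

### Step 4. The subbundle

To a momentum $P$ at $z$, associate the polynomial 1-form $\hat P^i\,df_i$ on $\mathcal A_z$. It takes values in the fixed vector space $\mathcal C_0|_z$. Define
$$
\boxed{\,S_\lambda|_z=\{P:\ \hat P^i\,df_i\ \text{ is closed on }\mathcal A_z\}.\,}
$$

Suppose that
$$
P^i=\det T\,(T^{-1})^i_a\,\bar P^a. \tag{12}
$$
By (7), $\hat P^i\,df_i=\det T\,\hat{\bar P}{}^a\,d\bar f_a$. The factor $\det T$ is constant on $\mathcal A_z$. So (12) identifies the spaces defined in the two coordinate systems. For fibred changes, (12) is the transformation law of momenta. Hence $S_\lambda$ is globally defined.

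A polynomial 1-form is closed exactly when each of its homogeneous parts is closed. A homogeneous form
$$\tau^{i_1\dots i_{r-1},i}f_{i_1}\cdots f_{i_{r-1}}df_i,$$
with $\tau$ symmetric in its first $r-1$ indices, is closed exactly when $\tau$ is totally symmetric.

By Lemma 7, the part of $\hat P^i$ of degree $r-1$ has coefficient tensor
$$c_{r-1}p^{(r)}+\sum_{t>r}C_{rt}(z)p^{(t)}$$
for certain linear maps $C_{rt}(z)$. Thus $S_\lambda$ is defined by
$$
p^{(r)}-s^{(r)}=-\frac1{c_{r-1}}(1-\operatorname{Sym})\sum_{t>r}C_{rt}(z)\,p^{(t)},\qquad1\le r\le k .
$$
Descending substitution puts these equations in the form (1).

It remains to check (a)–(c). The only nonconstant quantity by which we have divided is $\det h$. The functions $\Pi$, $A^0$ and $H_iu_K$ involve derivatives of $L$ of order at most 2, and $F_{ij}$ involves derivatives of order at most 3. By induction, the coefficients of $\eta_r$ involve derivatives of order at most $r+1\le k$. This proves (a).

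The construction uses $L$ only through the $L^K_\alpha$, which proves (b).

In case (c) we have $b=0$, so $\Pi=0$, $A^0=0$ and $F_{ij}=f_if_j$. Then (10), (11) and Lemma 7 hold with no remainders, and all $C_{rt}$ vanish. ∎

## 4. Proof of Theorem 2

Set $s^\emptyset=0$ and $p^{K,i}=0$. From $d\theta_I=dx^j\wedge\theta_{Ij}$ we obtain
$$
d\Theta=\sum_{|I|\le k}(L^I-s^I)\,du_I\wedge\omega+\sum_{|I|<k}dp^{I,i}\wedge\theta_I\wedge\omega_i. \tag{13}
$$

**The Legendre map, and parts (c) and (d).** If the $p^{I,i}$ are functions on a jet bundle, then (13) gives
$$
d(\lambda+P)\equiv\sum_I\bigl(L^I-s^I-D_ip^{I,i}\bigr)\,\theta_I\wedge\omega\pmod{\mathcal I^2}. \tag{14}
$$
So $\lambda+P$ is a Lepage equivalent exactly when (2) holds. In each chart, (1) and (2) have a unique solution. Both the Lepage condition and the condition $P\in S_\lambda$ are intrinsic, so these solutions agree on overlaps. This defines $\mathcal F_\lambda$ and proves (c). Part (d) follows from this uniqueness and Theorem 1(a).

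Total derivatives commute, so $D_ID_ip^{I,i}=D_{Ii}s^{Ii}$ when summed over strings of a fixed length. Repeated use of (2) now gives
$$
L^\emptyset-D_ip^{\emptyset,i}=\sum_{|I|\le k}(-1)^{|I|}D_IL^I, \tag{15}
$$
which is the Euler–Lagrange expression.

**Part (a).** We adapt the classical argument for symmetric momenta in a chart (compare [8]).

A vector tangent to $\psi$ contributes nothing to $\psi^*i_X\Omega$, because $\psi^*\Omega=0$ by degree. It is therefore enough to take $X$ vertical over $M$. Write
$$X_I=du_I(X),\qquad X^{I,i}=dp^{I,i}(X),\qquad X^{(r)}=dp^{(r)}(X).$$
Along $\psi$, put $\varepsilon_{I,i}=\partial_iu_I-u_{Ii}$. By (13),
$$
\psi^*i_Xd\Theta=\Bigl[\sum_{|I|\le k}(L^I-s^I-\partial_ip^{I,i})X_I+\sum_{|I|<k}X^{I,i}\varepsilon_{I,i}\Bigr]\omega. \tag{16}
$$

On $S_\lambda$, use the coordinates $(z,s^{(1)},\dots,s^{(k)})$. On $\mathcal P_\lambda$, regularity lets us solve $s^K=L^K$ locally for $u_K$, which gives the coordinates in (b).

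On either manifold, call $Y$ an *$r$-vector* if it is a tangent vector that changes only the coordinate $s^{(r)}$. By (1), $Y^{(t)}=0$ for $t>r$, and $Y^{(r)}$ is an arbitrary symmetric tensor. The first sum in (16) vanishes for such a vector. On $S_\lambda$ this is because all $Y_I$ vanish. On $\mathcal P_\lambda$ only $Y_K$ can be nonzero, and its coefficient $L^K-s^K$ is zero.

Assume (i) or (ii). We prove that all $\varepsilon_{I,i}$ vanish, by induction on $r=|I|+1$. Suppose they vanish for $|I|<r-1$. Then $u_I=\partial_I\phi$ for $|I|\le r-1$. Hence, for $|I|=r-1$, the tensor
$$\varepsilon_{I,i}=\partial_{Ii}\phi-u_{Ii}$$
is totally symmetric. Applying (16) to $r$-vectors shows that it pairs to zero with every symmetric tensor. So it vanishes.

Thus $\psi$ projects to $j^k\phi$, and the second sum in (16) is zero for every $X$. Both $S_\lambda$ and $\mathcal P_\lambda$ submerse onto $J^k$, so the $X_I$ are arbitrary symmetric tensors. Hence
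$$
L^I-s^I-\partial_ip^{I,i}=0\qquad(0\le|I|\le k). \tag{17}
$$
For $|I|\ge1$ this is (2) along $\phi$, so $\psi=\mathcal F_\lambda\circ j^{2k-1}\phi$. For $I=\emptyset$ it is the Euler–Lagrange equation, by (15). This proves (iii).

Conversely, (iii) implies that $\psi$ lies in $\mathcal P_\lambda$, that $\varepsilon=0$, and that (17) holds. By (16), both (i) and (ii) follow.

**Part (b).** On $\mathcal P_\lambda$,
$$
d\mathcal H=\sum_{1\le|I|\le k}u_I\,ds^I+\sum_{|I|<k}(s^I-L^I)\,du_I-\partial_iL\,dx^i .
$$
So the Hamilton equations in (b) are exactly $\varepsilon=0$ and (17).

Suppose now that $X\in T\mathcal P_\lambda$ lies in the kernel of the restriction of $d\Theta$. For $Y\in T\mathcal P_\lambda$ vertical over $J^{k-1}$, formula (13) gives
$$
i_Yd\Theta=\sum Y^{I,i}\,\theta_I\wedge\omega_i. \tag{18}
$$
Contraction with $X$ annihilates all these forms.

Varying $s^{(1)}$ gives $i_X(\theta^\alpha\wedge\omega_i)=0$ for all $\alpha,i$. Since $m\ge2$, this forces $\theta^\alpha(X)=0$ and $dx^j(X)=0$ for all $j$. Consequently $\sum_IY^{I,i}X_I=0$ for every $Y$ as above and every $i$.

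Varying $s^{(2)},\dots,s^{(k)}$ in turn gives $X_I=0$ for $|I|<k$. Hence $X$ is itself vertical over $J^{k-1}$. By (18), all $X^{I,i}$ vanish. So $X$ annihilates every coordinate on $\mathcal P_\lambda$, and $X=0$. ∎

## 5. Proof of Theorem 3

Regularity of $\bar\lambda$ was proved in Step 1. Put $\kappa^i=(T^{-1})^i_a\,d_V\bar x^a$, so that
$$d\bar x^a=T^a_i(dx^i+\kappa^i).$$

We first show that $\kappa^i\wedge\omega_i\in S_\lambda$. By (1) and $B_{1t}=0$, the bundle $S_\lambda$ contains every momentum with $p^{(2)}$ symmetric and $p^{(t)}=0$ for $t>2$.

For a point transformation, $\kappa^i\in\mathcal C_0$, so the claim is immediate.

For a contact transformation, $\kappa^i\equiv\kappa^{j,i}\theta_j$ modulo $\theta$. Also, modulo $\theta$,
$$
g\,dx^i\wedge\theta_i\equiv d\bar\theta=d\bar x^a\wedge\bar\theta_a\equiv g\,(dx^i+\kappa^i)\wedge\theta_i .
$$
Thus $\kappa^{j,i}\theta_j\wedge\theta_i=0$. So $\kappa^{j,i}$ is symmetric, and the claim follows.

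Write $\Theta_{\bar\lambda}=\bar L\bar\omega+\bar P^a\wedge\bar\omega_a$, and set
$$
Q^i=L\kappa^i+\det T\,(T^{-1})^i_a\bar P^a .
$$
By the claim and (12), the momentum $Q^i\wedge\omega_i$ takes values in $S_\lambda$. Expanding the $d\bar x^a$ gives
$$
\Theta_{\bar\lambda}\equiv L\omega+Q^i\wedge\omega_i\pmod{\mathcal I^2}.
$$
The ideals $\mathcal I$ and $\langle\theta^\alpha\rangle$ are the same in both coordinate systems, and $d(\mathcal I^2)\subset\mathcal I^2$. Hence the right side is a Lepage equivalent of $\lambda$. By Theorem 2(c), $Q^i=P^i$. This proves the congruence in the theorem.

Where $L\neq0$, it follows that
$$
\Lambda_{\bar\lambda}
=\bar L\bigwedge_a\Bigl(d\bar x^a+\frac{\bar P^a}{\bar L}\Bigr)
=\bar L\det T\bigwedge_i\Bigl(dx^i+\frac{Q^i}{L}\Bigr)=\Lambda_\lambda .
$$
Finally, $\Lambda_\lambda\equiv\Theta_\lambda$ modulo $\mathcal I^2$, so $\Lambda_\lambda$ is a Lepage equivalent. ∎

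## 6. Proof of Proposition 4

Write $x=x^1$ and $y=x^2$. The remaining base coordinates are left fixed and are suppressed. Along the zero section of a scalar field, a momentum can be identified with the operator $\xi\mapsto\sum p^{I,i}\partial_I\xi\,\omega_i$.

The shear $(x,y)\mapsto(x+y^2,y)$ preserves $\omega$ and carries $\partial_y$ to $Z=\partial_y+2y\partial_x$. It therefore carries the totally symmetric momentum $\xi\mapsto\partial_y^{k-1}\xi\;i_{\partial_y}\omega$ to
$$
\xi\mapsto Z^{k-1}\xi\;i_Z\omega. \tag{19}
$$
At the origin, the $x$-component of (19) vanishes. Its $y$-component is
$$\frac{d^{k-1}}{dt^{k-1}}\,\xi(t^2,t)\Big|_{t=0},$$
which contains the term $(k-1)(k-2)\,\partial_x\partial_y^{k-3}\xi$. So **(19) is not totally symmetric at the origin**.

**(a)** Let $z_0$ be the zero jet at the origin. Dilations fix $z_0$ and act on the $p^{(r)}$ with distinct weights. An invariant subbundle must therefore have $B_{rt}(z_0)=0$, so its fibre at $z_0$ consists of the totally symmetric momenta. The shear fixes $z_0$ and does not preserve this fibre.

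**(b)** Take as fields a function $u$ and a linear differential operator
$$Q=\omega\sum_{|I|\le k}a^I\partial_I$$
from functions to $m$-forms. The Lagrangian $\lambda=Qu=\sum a^Iu_I\,\omega$ is invariant under the natural action of $\operatorname{Diff}(\mathbb R^m)$.

Suppose it has an invariant Lepage equivalent. In its 1-contact part, keep the terms $\sum p^{I,i}\theta_I\wedge\omega_i$ containing contact forms of $u$. Their sum is invariant, since diffeomorphisms do not mix $u$ with the $a^I$.

Evaluate the coefficients along the section $(0,tQ)$ and differentiate at $t=0$. We obtain an operator
$$P_Q=\sum p_Q^{I,i}\,\omega_i\,\partial_I$$
whose coefficients depend linearly on finitely many derivatives of the $a^I$. The map $Q\mapsto P_Q$ commutes with diffeomorphisms. The computation (14) is valid for momenta of any finite order, so the Lepage condition gives
$$
s_Q^I=a^I-\partial_ip_Q^{I,i}\qquad(|I|\ge1), \tag{20}
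$$
where $a^I=0$ for $|I|>k$.

At the origin, $p_Q^{(r)}$ is a $GL(m)$-equivariant linear function of the tensors $\partial_Ja^I(0)$. The density factors on the two sides agree. By the first fundamental theorem for $GL(m)$ [16, §24], an equivariant linear map from mixed tensors to contravariant tensors is a linear combination of maps that contract every lower index with an upper one and permute the remaining indices. Since $a^I$ is symmetric, $p_Q^{(r)}(0)$ is totally symmetric. By translation invariance, the same holds at every point.

For $Q=\omega\,\partial_y^k$, descending induction in (20) now gives $P_Q\xi=\partial_y^{k-1}\xi\;i_{\partial_y}\omega$. By equivariance, the operator associated with $\omega Z^k$ is (19). This is not totally symmetric, a contradiction. ∎

## 7. An example, and the scope of the results

The invariance in Theorem 2(d) holds even when no invariant connection on the base exists. Take $m=2$ and $n=1$. For a constant $t$, put $Z_t=D_y+2tyD_x$, and let
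$$
L=\frac12\sum_{j=0}^k\bigl(D_x^jZ_t^{k-j}u\bigr)^2\Big|_{t=u},
$$
where $t=u$ is substituted after differentiating. The quantities being squared are related to the top derivatives by a unipotent triangular change, so $L$ is regular.

This Lagrangian is invariant under
$$(x,y,u)\mapsto(x+cy^2,\,y,\,u+c),$$
since that map carries $Z_t$ to $Z_{t+c}$. For $c\ne0$, the base map is not the identity, but it fixes the origin with identity differential. It therefore preserves no linear connection on $\mathbb R^2$. Nevertheless $\mathcal P_\lambda$ and $\Theta_\lambda$ are invariant, and $\mathcal F_\lambda$ is equivariant.

We do not claim that $\lambda\mapsto S_\lambda$ is the only natural assignment, or that it is unchanged by adding an arbitrary total divergence. Theorem 3 does not cover contact transformations that are not point transformations when $(n,k)=(1,3)$.
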